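\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\def\BC{\mathbb{C}}\def\BR{\mathbb{R}}\def\BZ{\mathbb{Z}}
\def\cN{\mathscr{N}}\def\cP{\mathscr{P}}\def\cQ{\mathscr{Q}}
\def\sA{\mathsf{A}}\def\sD{\mathsf{D}}\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}
\def\sG{\mathsf{G}}\def\sH{\mathsf{H}}\def\sT{\mathsf{T}}\def\sW{\mathsf{W}}
\def\add{\operatorname{add}}\def\Costab{\operatorname{Costab}}
\def\End{\operatorname{End}}\def\Hom{\operatorname{Hom}}
\def\Im{\operatorname{Im}}\def\K{\operatorname{K}}
\def\modu{\operatorname{mod}}\def\Near{\operatorname{Near}}
\def\per{\operatorname{per}}\def\proj{\operatorname{proj}}
\def\Stab{\operatorname{Stab}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
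\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Co-t-structures and the stability manifold]{Co-t-structures and the homotopy type of the stability manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Co-stability condition, co-t-structure, extended co-heart, silting object, stability condition}
\subjclass[2020]{18G80, 16E35}

\begin{abstract}
J\o rgensen and Pauksztello built a manifold out of co-t-structures as a mirror image of Bridgeland's stability manifold. It sees only special co-t-structures and is often empty.

We construct a real co-stability manifold which has a chamber for every bounded co-t-structure, and describe its homotopy type by a simplicial complex of silting objects. Our main result is that, for an arbitrary finite dimensional algebra, this complex is homotopy equivalent to the space of stability conditions which are nearby an algebraic heart. In $g$-tame cases, including all tame symmetric algebras and all gentle algebras, this space is a union of components of the stability manifold, and its homotopy type is determined by the silting poset with its suspension.
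\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Bridgeland's stability manifold \cite{B1} arranges bounded t-structures into a continuous family. In \cite{JP}, J\o rgensen and Pauksztello did the same for bounded co-t-structures, or equivalently for silting objects. However, their manifold meets a co-t-structure only if the indecomposable objects of the co-heart can be ordered so that all morphisms go one way. For instance, it is empty for the perfect derived category of a connected symmetric algebra with more than one simple module; see Section \ref{sec:examples}.

This leaves two questions. Is there a manifold which accounts for all bounded co-t-structures? And what do co-t-structures say about the stability manifold itself? The second question has been answered under finiteness conditions such as silting-discreteness, see \cite{AMY}, \cite{BPP}, \cite{PSZ}, \cite{QW}. We address both without such conditions.

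Let $M$ be a silting object of a triangulated category $\sT$. An object is {\em two-term for $M$} if it is the cone of a morphism in $\add M$. Define a simplicial complex $\cN(\sT)$ as follows. Its vertices are the basic silting objects of $\sT$. A finite set of vertices is a simplex if the objects which are two-term for all of them span $\K_0(\sT)\otimes\BR$.

{\bf Theorem A. }{\em Let $\sT$ be as in Setup \ref{set:T}. There is a real manifold $\Costab_{\BR}(\sT)$, in general not Hausdorff, which is locally modelled on $\K_0(\sT)\otimes\BR$ and contains pairwise disjoint open chambers, one for each bounded co-t-structure in $\sT$. It is weakly homotopy equivalent to $\cN(\sT)$.}

Now let $A$ be a finite dimensional algebra and set $\sT=\mathsf{K}^{\operatorname{b}}(\proj A)$ and $\sD=\sD^{\operatorname{b}}(\modu A)$. The DG algebras of Setup \ref{set:A} are also allowed. Each silting object $M$ of $\sT$ gives a heart $\sH_M$ in $\sD$. A stability condition $(Z,\cP)$ on $\sD$ is {\em nearby} if $\sH_M\subseteq\cP(\,]-1,1[\,)$ for some $M$. The nearby stability conditions form an open subset $\Near(\sD)$ of $\Stab(\sD)$. For a finite dimensional algebra it contains each stability condition whose phases are not dense. Our main theorem is the following.

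{\bf Theorem B. }{\em The space $\Near(\sD)$ is homotopy equivalent to $\cN(\sT)$. The imaginary part of the central charge defines a weak homotopy equivalence $\Near(\sD)\rightarrow\Costab_{\BR}(\sT)$.}

There is no hypothesis on representation type or global dimension. Under a tameness hypothesis we get whole components, and a model which uses only the partial order on silting objects and the suspension $\Sigma$.

{\bf Theorem C. }{\em Assume that $\End(M)$ is $g$-tame for each silting object $M$ of $\sT$, as is the case if $A$ is tame and symmetric, or gentle. Then $\Near(\sD)$ is the union of the components of $\Stab(\sD)$ which contain a stability condition with heart of the form $\sH_M$. It is homotopy equivalent to the simplicial complex whose simplices are the finite non-empty subsets of the intervals $\{\,M \mid \Sigma^{-1}N\geq M\geq N\,\}$, for $N$ silting.}

The limitation should be stated clearly. For a general algebra, Theorem B concerns an open subset of the stability manifold. We do not determine the homotopy type of the components which contain it, except in the cases of Section \ref{sec:components}.

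{\em Relation to earlier work. }
Broomhead, Pauksztello, and Ploog \cite{BPP} modelled the stability manifold of a derived-discrete algebra by a CW complex of silting pairs. Qiu and Woolf \cite{QW} gave a poset model for components of finite type. Contractibility in the silting-discrete case is due to \cite{AMY} and \cite{PSZ}. These arguments stratify the manifold by hearts of finite length, so they do not reach the regions where such hearts accumulate or are absent. We use an open cover instead.

Three ideas are borrowed. Nearby stability conditions for one fixed heart, and their relation to King's stability, come from \cite[sec.\ 7]{B3}. The principle that forgetting the real part of the central charge has convex fibres, and hence preserves homotopy, is due to Li \cite{L}; we prove the case we need directly. The passage from numerical conditions to actual two-term objects uses a theorem of Fei \cite{F} and Asai and Iyama \cite{AsI}. See also \cite{BPPW} for the convex geometry of the tilts of one heart. The new points are the complex $\cN(\sT)$, the gluing of $\Costab_{\BR}(\sT)$ inside $\sT$, and the description of all the overlaps of the cover by two-term objects.

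{\em Further remarks and setup. }
Section \ref{sec:cohearts} attaches a convex cone to a finite set of silting objects. Section \ref{sec:manifold} glues along these cones and proves Theorem A. Section \ref{sec:cones} describes the cones by inequalities. Section \ref{sec:nearby} identifies them with overlaps in the stability manifold, and Section \ref{sec:deformation} proves a deformation result. Theorems B and C are proved in Sections \ref{sec:homotopy} and \ref{sec:components}. Section \ref{sec:examples} has examples.

\begin{Setup}
\label{set:T}
Throughout, $k$ is an algebraically closed field and $\sT$ is an essentially small $k$-linear triangulated category with finite dimensional morphism spaces, split idempotents, and a silting object. We write $V=\K_0(\sT)\otimes\BR$.
\end{Setup}

Recall that $M$ is silting if it generates $\sT$ as a thick subcategory and $\sT(M,\Sigma^iM)=0$ for $i>0$. Silting objects are taken to be basic and are considered up to isomorphism. They are in bijection with bounded co-t-structures, the co-heart being $\add M$; see \cite{AI}, \cite{MSSS}. We use the following facts from \cite[sec.\ 2]{AI}, where $M$ is silting.
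\begin{itemize}
\item The indecomposable summands of $M$ give a basis of $\K_0(\sT)$.
\item For $X,Y\in\sT$ we have $\sT(X,\Sigma^iY)=0$ for $i\gg0$.
\item If $\sT(M,\Sigma^iY)=0=\sT(Y,\Sigma^iM)$ for all $i>0$, then $Y\in\add M$.
\item Setting $M\geq N$ if $\sT(M,\Sigma^iN)=0$ for all $i>0$ defines a partial order on silting objects.
\end{itemize}

\section{Extended co-hearts}
\label{sec:cohearts}

This section studies objects which are two-term for several silting objects at once. The term `extended co-heart' is from \cite{PZ}.

\begin{Definition}
The extended co-heart $\sE(M)$ of a silting object $M$ consists of the cones of morphisms $f:P_1\rightarrow P_0$ in $\add M$. The class of $f$ is the class $[P_0]-[P_1]$ of its cone.
\end{Definition}

\begin{Lemma}
\label{lem:E}
We have $X\in\sE(M)$ if and only if $\sT(M,\Sigma^iX)=0$ for $i>0$ and $\sT(X,\Sigma^iM)=0$ for $i>1$.
\end{Lemma}

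\begin{proof}
The conditions are clearly necessary. If they hold, complete a right $\add M$-approximation to a distinguished triangle $Y\rightarrow P_0\rightarrow X$. The long exact sequences give $\sT(M,\Sigma^iY)=0=\sT(Y,\Sigma^iM)$ for $i>0$, so $Y\in\add M$.
\end{proof}

In particular, $\sE(M)$ is closed under finite sums and summands, and a silting object $N$ is in $\sE(M)$ if and only if $M\geq N\geq\Sigma M$.

\begin{Lemma}
\label{lem:generic}
Let $M$ and $N$ be silting.
\begin{enumerate}
\item Two morphisms in $\add M$ with the same class can be put into the same space $\sT(P_1,P_0)$ by taking direct sums with identity morphisms.
\item For $P_0,P_1\in\add M$, the morphisms with cone in $\sE(N)$ form a Zariski open subset of $\sT(P_1,P_0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $f:Q_1\rightarrow Q_0$ and $g:R_1\rightarrow R_0$ have the same class, then $Q_0\oplus R_1\cong R_0\oplus Q_1$. Use $f\oplus\operatorname{id}_{R_1}$ and $g\oplus\operatorname{id}_{Q_1}$.

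(2) By Lemma \ref{lem:E}, the cone of $f$ is in $\sE(N)$ if and only if the linear maps $\sT(N,\Sigma^if)$ and $\sT(f,\Sigma^iN)$ are surjective for $i\geq1$ and injective for $i\geq2$. These maps depend linearly on $f$, and for $i\gg0$ they go between zero spaces.
\end{proof}

\begin{Definition}
Let $I$ be a finite non-empty set of silting objects. Set $\sE(I)=\bigcap_{M\in I}\sE(M)$. Let $C(I)$ be the interior in $V$ of the convex cone generated by the classes of the objects of $\sE(I)$. We write $C(M,N)$ for $C(\{M,N\})$.
\end{Definition}

The set $C(I)$ is open and convex. It is non-empty if and only if $I$ is a simplex of $\cN(\sT)$, and $C(\{M\})=V$.

\begin{Remark}
\label{rmk:rational}
A rational point of $C(I)$ is a non-negative combination of linearly independent classes from $\sE(I)$, necessarily with rational coefficients. So it has a positive multiple which is the class of an object of $\sE(I)$.

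Conversely, suppose that each rational point of an open set $U\subseteq V$ has such a multiple. Then $U\subseteq C(I)$, because $U$ is contained in the convex hull of its rational points.
\end{Remark}

\begin{Proposition}
\label{pro:intersection}
If $I\cap J\neq\emptyset$, then $C(I)\cap C(J)=C(I\cup J)$.
\end{Proposition}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $M\in I\cap J$ and let $\theta\in C(I)\cap C(J)$ be rational. For some $m>0$ there are objects of class $m\theta$ in both $\sE(I)$ and $\sE(J)$. By Lemma \ref{lem:generic}, they are cones of morphisms in one space $\sT(P_1,P_0)$ with $P_0,P_1\in\add M$, and the morphisms with cone in $\sE(I)$, respectively $\sE(J)$, form non-empty open subsets. These subsets meet, so $m\theta$ is the class of an object of $\sE(I\cup J)$. Now apply Remark \ref{rmk:rational}.
\end{proof}

For a silting object $N$, let $\Gamma(N)\subseteq V$ be the open cone spanned by the classes of its indecomposable summands.

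\begin{Lemma}
\label{lem:chamber}
If $N\in\sE(M)$, then $\Gamma(N)\subseteq C(M,N)$. If $\Gamma(N)$ meets $C(M,N)$, then $N\in\sE(M)$.
\end{Lemma}

\begin{proof}
The first claim is clear. For the second, pick a rational point in the intersection. A multiple of it is the class of an object $N'$ with $\add N'=\add N$, and also of an object of $\sE(M)\cap\sE(N)$. Write both as cones of morphisms in one space $\sT(P_1,P_0)$ with $P_0,P_1\in\add N$, starting from $0\rightarrow N'$ for the former. The split monomorphisms form a non-empty open subset, and each has cone $N'$. One of them has cone in $\sE(M)$ by Lemma \ref{lem:generic}. Hence $N'\in\sE(M)$ and $N\in\sE(M)$.
\end{proof}

\section{The real co-stability manifold}
\label{sec:manifold}

This section glues one copy of $V$ for each silting object and proves Theorem A.

\begin{Definition}
The real co-stability manifold is the quotient space
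\[
  \Costab_{\BR}(\sT)=\Big(\coprod_{M\text{ silting}}\{M\}\times V\Big)\Big/\sim,
\]
where $(M,\theta)\sim(N,\theta)$ if $\theta\in C(M,N)$. The image of $\{M\}\times V$ is denoted by $U_M$. The image of $\{M\}\times\Gamma(M)$ is the chamber of $M$.
\end{Definition}

\begin{proof}[Proof of Theorem A]
The relation $\sim$ is reflexive and symmetric. It is transitive because Proposition \ref{pro:intersection} gives
\[
  C(L,M)\cap C(M,N)=C(\{L,M,N\})\subseteq C(L,N).
\]
The gluing is along open sets by identity maps, so each $U_M$ is open and projects homeomorphically to $V$. If the chambers of $M$ and $N$ meet, then Lemma \ref{lem:chamber} gives $M\geq N\geq M$, so $M=N$.

By Proposition \ref{pro:intersection}, the intersection $U_I=\bigcap_{M\in I}U_M$ projects homeomorphically to the convex set $C(I)$. So the $U_M$ form an open cover whose non-empty finite intersections are contractible and whose nerve is $\cN(\sT)$. Any space is weakly equivalent to the homotopy colimit of the \v{C}ech complex of any open cover \cite[sec.\ 2]{DI}. This gives the last claim.
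\end{proof}

By Lemma \ref{lem:chamber}, the chart $U_M$ contains the chambers of all silting objects in $\sE(M)$. In particular, the chambers of an irreducible mutation pair are adjacent along a wall.

\section{Cones and numerical torsion classes}
\label{sec:cones}

This section gives inequalities for $C(M,N)$. They take place in a second category, which we now fix.

\begin{Setup}
\label{set:A}
From here on, $A$ is a DG $k$-algebra with $H^i(A)=0$ for $i>0$ and $\dim_kH^i(A)<\infty$ for each $i$. We set $\sT=\per A$ and let $\sD$ be the derived category of DG modules with finite dimensional total cohomology.
\end{Setup}

The category $\sT$ satisfies Setup \ref{set:T}. If $M$ is silting, then $\operatorname{RHom}(M,-)$ is an equivalence with the derived category of another DG algebra of the same kind, and it respects $\sT$ and $\sD$; see \cite{Ke}, \cite{KY}. Hence $\sD$ has a bounded t-structure $(\sD_M^{\leq0},\sD_M^{\geq0})$ whose heart $\sH_M$ is equivalent to $\modu\End(M)$ via $\Hom(M,-)$. Denote its cohomology functors by $H^i_M$. There are natural isomorphisms
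\begin{equation}
\label{equ:HomP}
  \Hom(P,\Sigma^iE)\cong\Hom(P,H^i_ME)\quad\text{for }P\in\add M,\ E\in\sD.
\end{equation}
The summands of $M$ and the simple objects of $\sH_M$ are dual bases for the Euler form, so we identify $V$ with $\Hom(\K_0(\sD),\BR)$.

\begin{Lemma}
\label{lem:simples}
An object $X\in\sT$ is in $\sE(M)$ if and only if $\Hom(X,\Sigma^iS)=0$ for each simple $S\in\sH_M$ and each $i\neq0,1$.
\end{Lemma}

\begin{proof}
Necessity follows from \eqref{equ:HomP}. For sufficiency we can assume $M=A$ and $X\neq0$, and we check Lemma \ref{lem:E}. If $H^t(X)$ is the top non-zero cohomology, then $\Hom(X,\Sigma^{-t}S)=\Hom(H^t(X),S)$ is non-zero for some $S$. So $t\leq0$, which is the first condition.

Let $i>1$. Each truncation $\tau_{\geq-l}A$ is an iterated extension of objects $\Sigma^jS$ with $j\geq0$, so $\Hom(X,\Sigma^i\tau_{\geq-l}A)=0$. Since $X$ is perfect, this group equals $\Hom(X,\Sigma^iA)$ for $l\gg0$.
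\end{proof}

Fix $M$ and $\theta\in V$. Let $\sG_\theta$ consist of the objects of $\sH_M$ on whose non-zero quotients $\theta$ is positive. Let $\sF_\theta$ consist of those on whose non-zero subobjects $\theta$ is negative. Define $\overline{\sG}_\theta$ and $\overline{\sF}_\theta$ in the same way with weak inequalities. Then $(\sG_\theta,\overline{\sF}_\theta)$ and $(\overline{\sG}_\theta,\sF_\theta)$ are torsion pairs in $\sH_M$ by \cite[prop.\ 3.1]{BKT}.

For $f:P_1\rightarrow P_0$ in $\add M$ and $E\in\sH_M$, write
\[
  f_E:\Hom(P_0,E)\rightarrow\Hom(P_1,E)
\]
for the induced map. The following is \cite[thm.\ 4.3]{AsI} applied to $\End(M)$; see also \cite[thm.\ 3.6]{F}.

\begin{Theorem}
\label{thm:Fei}
Let $\theta\in\K_0(\sT)$. If $E\in\overline{\sG}_\theta$, then there are $m\geq1$ and a morphism $f$ in $\add M$ of class $m\theta$ such that $f_E$ is surjective. If $E\in\overline{\sF}_\theta$, then there are such $m$ and $f$ with $f_E$ injective.
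\end{Theorem}

\begin{Definition}
The window $\sW(M,\theta)$ consists of the objects $E\in\sD$ with
\[
  H^{-1}_ME\in\sF_\theta,\qquad H^1_ME\in\sG_\theta,\qquad H^i_ME=0\ \text{ for }|i|\geq2.
\]
\end{Definition}

\begin{Proposition}
\label{pro:cone}
For silting objects $M$ and $N$ we have
\[
  C(M,N)=\{\,\theta\in V\mid\text{each simple object of }\sH_N\text{ is in }\sW(M,\theta)\,\}.
\]
\end{Proposition}

\begin{proof}
Call the right hand side $C'$ and let $S$ be the sum of the simple objects of $\sH_N$. Write $S^i=H^i_MS$. The subobjects and quotients of $S^{\pm1}$ have only finitely many classes, so $C'$ is open.

Let $X$ be the cone of a morphism $f$ in $\add M$. By \eqref{equ:HomP} there are exact sequences
\[
  0\rightarrow\operatorname{Coker}f_{S^{i-1}}\rightarrow\Hom(X,\Sigma^iS)\rightarrow\operatorname{Ker}f_{S^i}\rightarrow0.
\]
Hence Lemma \ref{lem:simples} says that $X\in\sE(N)$ if and only if
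\begin{equation}
\label{equ:ranks}
  f_{S^{-1}}\text{ is injective, }\ f_{S^1}\text{ is surjective, }\ f_{S^i}\text{ is bijective for }|i|\geq2.
\end{equation}

$C(M,N)\subseteq C'$: Injectivity of $f_E$ passes to subobjects of $E$, and surjectivity passes to quotients. So \eqref{equ:ranks} implies that $\theta=[X]$ is non-positive on subobjects of $S^{-1}$, non-negative on quotients of $S^1$, and zero on $S^i$ for $|i|\geq2$. These conditions persist on the convex cone generated by such classes. A non-zero object of $\sH_M$ gives a non-zero linear function on $V$. So if $\theta$ is an interior point of the cone, then the inequalities are strict on non-zero objects and $S^i=0$ for $|i|\geq2$.

$C'\subseteq C(M,N)$: Let $\theta\in C'$ be rational. Then $S^i=0$ for $|i|\geq2$. Theorem \ref{thm:Fei} gives $f$ and $g$, with classes positive multiples of $\theta$, such that $f_{S^{-1}}$ is injective and $g_{S^1}$ is surjective. After taking direct sums of copies of $f$ and $g$ and using Lemma \ref{lem:generic}(1), we can assume that they lie in the same morphism space. Both conditions are Zariski open, so some morphism satisfies \eqref{equ:ranks}. Its cone is in $\sE(M)\cap\sE(N)$, and Remark \ref{rmk:rational} completes the proof.
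\end{proof}

\section{Nearby stability conditions}
\label{sec:nearby}

This section shows that the cones $C(M,N)$ govern the overlaps of an open cover in $\Stab(\sD)$.

Fix a norm on $\K_0(\sD)\otimes\BR$. By $\Stab(\sD)$ we mean the space of stability conditions $\sigma=(Z,\cP)$ with the support property. That is, there is a {\em support constant} $c$ with $\|E\|\leq c\,|Z(E)|$ for all semistable $E$. Write $\varphi^{\pm}_\sigma(E)$ for the largest and smallest Harder--Narasimhan phases of $E\neq0$, and let $d(\sigma,\tau)$ be the supremum of the numbers $|\varphi^\pm_\sigma(E)-\varphi^\pm_\tau(E)|$. We use the following from \cite{B1}, \cite[lem.\ 4.5]{B2}, and \cite[app.\ B]{BM}.

\begin{Theorem}
\label{thm:Bridgeland}
The space $\Stab(\sD)$ is metrisable, $d$ is continuous, and the map $\mathcal{Z}:\Stab(\sD)\rightarrow V\oplus iV$ given by $(Z,\cP)\mapsto Z$ is a local homeomorphism.

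If $\sigma=(Z,\cP)$ has support constant $c$, if $0<\varepsilon<\frac18$, and if $\|W-Z\|<\sin(\pi\varepsilon)/c$, then there is $\tau=(W,\cQ)$ in $\Stab(\sD)$ with $d(\sigma,\tau)<\varepsilon$.
\end{Theorem}

\begin{Definition}
For a silting object $M$, set
\[
  \Stab_M=\{\,(Z,\cP)\in\Stab(\sD)\mid\sH_M\subseteq\cP(\,]-1,1[\,)\,\}.
\]
The union of these sets is $\Near(\sD)$.
\end{Definition}

It is enough to check the condition on the finitely many simple objects of $\sH_M$, so $\Stab_M$ is open. Compare the next lemma with \cite[sec.\ 7]{B3}.

\begin{Lemma}
\label{lem:slicing}
Let $(Z,\cP)\in\Stab_M$ and $\theta=\Im Z$. Then
\begin{align*}
  \cP(>0)&=\{\,E\in\sD_M^{\leq0}\mid H^0_ME\in\sG_\theta\,\},\\
  \cP(<0)&=\{\,E\in\sD_M^{\geq0}\mid H^0_ME\in\sF_\theta\,\}.
\end{align*}
\end{Lemma}

\begin{proof}
We have $\sD_M^{\leq0}\subseteq\cP(>-1)$ and $\sD_M^{\geq0}\subseteq\cP(<1)$. Taking perpendicular categories and shifting gives
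\[
  \sD_M^{\leq-1}\subseteq\cP(>0)\subseteq\cP(\geq0)\subseteq\sD_M^{\leq0}.
\]
So the t-structures with aisles $\cP(>0)$ and $\cP(\geq0)$ are the tilts of $\sH_M$ at the torsion pairs
\[
  \big(\sH_M\cap\cP(>0),\,\sH_M\cap\cP(\leq0)\big),\quad
  \big(\sH_M\cap\cP(\geq0),\,\sH_M\cap\cP(<0)\big);
\]
see \cite[lem.\ 1.1.2]{P}. It remains to identify these pairs.

A non-zero object of $\sH_M\cap\cP(>0)$ has phases in $]0,1[$, so $\theta$ is positive on it. This class is closed under quotients, hence contained in $\sG_\theta$. Likewise $\sH_M\cap\cP(\leq0)\subseteq\overline{\sF}_\theta$. These two inclusions force the first torsion pair to equal $(\sG_\theta,\overline{\sF}_\theta)$. In the same way, the second equals $(\overline{\sG}_\theta,\sF_\theta)$.
\end{proof}

\begin{Proposition}
\label{pro:overlap}
Let $\sigma=(Z,\cP)\in\Stab_M$ and $\theta=\Im Z$.
\begin{enumerate}
\item The heart $\cP(\,]0,1]\,)$ depends only on $M$ and $\theta$. Consequently, $\mathcal{Z}$ restricts to an open embedding of $\Stab_M$.
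\item We have $\sigma\in\Stab_N$ if and only if $\theta\in C(M,N)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The first claim is immediate from Lemma \ref{lem:slicing}. A stability condition is determined by its heart and central charge, so the local homeomorphism $\mathcal{Z}$ is injective on $\Stab_M$.

(2) Lemma \ref{lem:slicing} gives
\[
  \cP(\,]-1,1[\,)=\Sigma^{-1}\cP(>0)\cap\Sigma\cP(<0)=\sW(M,\theta).
\]
Now use Proposition \ref{pro:cone}.
\end{proof}

\begin{Remark}
\label{rmk:gap}
Let $A$ be a finite dimensional algebra. If the phases of $(Z,\cP)$ are not dense in $\BR$, then $(Z,\cP)$ is nearby. Indeed, pick $\psi\in\,]-1,0[$ with a neighbourhood containing no phases. By the support property, the additive function $\Im(e^{-i\pi\psi}Z)$ has a positive lower bound on the non-zero objects of $\cP(\,]\psi,\psi+1]\,)$. So this heart has finite length, and it has the form $\sH_M$ by \cite[thm.\ 6.1]{KY}.
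\end{Remark}

\section{Deforming the real part}
\label{sec:deformation}

This section contracts $\Stab_M$ onto a copy of $V$ without changing $\Im Z$.

Fix $M$ and $\delta\in\Gamma(M)$, so that $\delta$ is positive on the simple objects of $\sH_M$. Use the norm on $\K_0(\sD)\otimes\BR$ which is the $\ell^1$-norm in the basis of simple objects, weighted by $\delta$. Then $\|E\|=\delta(E)$ for $E\in\sH_M$.

For each $\theta\in V$, the central charge $\delta+i\theta$ maps the simple objects into the open right half plane. Since $\sH_M$ has finite length, this defines a stability condition $\sigma_\theta$ with $\sH_M=\cP(\,]-\frac12,\frac12[\,)$ and support constant $1$. In particular,
\begin{equation}
\label{equ:section}
  \delta+iV\subseteq\mathcal{Z}(\Stab_M).
\end{equation}

\begin{Proposition}
\label{pro:segment}
If $\rho+i\theta\in\mathcal{Z}(\Stab_M)$ and $\rho_t=(1-t)\rho+t\delta$, then $Z_t=\rho_t+i\theta$ is in $\mathcal{Z}(\Stab_M)$ for each $t\in[0,1]$.
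\end{Proposition}

\begin{proof}
Let $\sigma=(\rho+i\theta,\cP)$ be in $\Stab_M$, with support constant $c\geq1$. Choose $0<\eta<\frac12$ with $\sH_M\subseteq\cP(\,]-1+\eta,1-\eta[\,)$. Taking perpendicular categories as in Lemma \ref{lem:slicing} gives
\[
  \cP([-\eta,\eta])\subseteq\sH_M.
\]
Set $a=\cos(\pi\eta)/c$ and $b=\sin(\pi\eta)/c$. If $E\in\cP([-\eta,\eta])$, then summing over Harder--Narasimhan factors gives $\rho(E)\geq a\|E\|$, while $\delta(E)=\|E\|$. So for all $t\in[0,1]$,
\begin{equation}
\label{equ:a}
  \rho_t(E)\geq a\|E\|\quad\text{for }E\in\cP([-\eta,\eta]).
\end{equation}
Similarly,
\begin{equation}
\label{equ:b}
  \theta(E)\geq b\|E\|\quad\text{for }E\in\cP([\eta,1-\eta]).
\end{equation}

Let $J$ be the set of $t\in[0,1]$ with $Z_t\in\mathcal{Z}(\Stab_M)$. It is open and contains $0$, so we must show that it is closed. For $t\in J$, let $\sigma_t$ be the corresponding point of $\Stab_M$. By Proposition \ref{pro:overlap}(1), each $\sigma_t$ has the heart $\sA=\cP(\,]0,1]\,)$. We give two estimates which are independent of $t$.

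{\em Step 1: $2/a+1/b$ is a support constant for $\sigma_t$.} Let $E\in\sA$ be $\sigma_t$-semistable. We first claim that
\begin{equation}
\label{equ:subquot}
  -\rho_t(F)\leq|Z_t(E)|,\qquad\rho_t(Q)\leq|Z_t(E)|
\end{equation}
for each subobject $F$ and each quotient $Q$ of $E$ in $\sA$. If $\theta(E)=0$, this holds because $\rho_t\leq0$ on all subobjects and quotients of $E$. If $\theta(E)>0$, semistability gives
\[
  -\rho_t(F)\leq-\frac{\theta(F)}{\theta(E)}\rho_t(E),\qquad
  \rho_t(Q)\leq\frac{\theta(Q)}{\theta(E)}\rho_t(E),
\]
and both fractions are in $[0,1]$. This proves the claim.

The Harder--Narasimhan filtration of $E$ for $\sigma$ gives a subobject $F\in\cP(\,]1-\eta,1]\,)$, a subquotient $E'\in\cP([\eta,1-\eta])$, and a quotient $Q\in\cP(\,]0,\eta[\,)$ with $[E]=[F]+[E']+[Q]$. Applying \eqref{equ:a} to $\Sigma^{-1}F$ and $Q$, and using \eqref{equ:subquot}, shows that $a\|F\|$ and $a\|Q\|$ are at most $|Z_t(E)|$. By \eqref{equ:b} we have $b\|E'\|\leq\theta(E')\leq\theta(E)\leq|Z_t(E)|$. Step 1 follows.

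{\em Step 2: the $\sigma_t$-phases of each simple $S\in\sH_M$ are in $[-1+\eta,1-\eta]$.} We use Lemma \ref{lem:slicing} and split into three cases.

$\theta(S)=0$: Then $S$ is in the torsion class $\overline{\sG}_\theta$ and the torsion-free class $\overline{\sF}_\theta$, so it is $\sigma_t$-semistable of phase $0$.

$\theta(S)>0$: Then $S\in\sA$. Let $F\subseteq S$ be its first Harder--Narasimhan factor for $\sigma_t$. The objects of $\sA$ have $M$-cohomology in degrees $-1$ and $0$, and $H^{-1}_MF$ embeds into $H^{-1}_MS=0$. Hence $F\in\sH_M\cap\sA=\sG_\theta$, so $\delta(F)>0$ and $\theta(F)>0$. Moreover, $\varphi^+_\sigma(F)\leq\varphi^+_\sigma(S)<1-\eta$, which gives $\rho(F)\geq-\cot(\pi\eta)\theta(F)$. The same inequality then holds for $\rho_t$, so $F$ has $\sigma_t$-phase at most $1-\eta$.

$\theta(S)<0$: Then $\Sigma S\in\sA$. Let $Q$ be its last Harder--Narasimhan factor for $\sigma_t$. Dually to the previous case, $Q\in\Sigma\sH_M$, so $\delta(Q)<0$. Also, $\varphi^-_\sigma(Q)\geq\varphi^-_\sigma(\Sigma S)>\eta$, which gives $\rho(Q)\leq\cot(\pi\eta)\theta(Q)$. The same holds for $\rho_t$, so $Q$ has $\sigma_t$-phase at least $\eta$.

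{\em Conclusion.} Let $s$ be in the closure of $J$ and choose $0<\varepsilon<\min(\eta,\frac18)$. By Step 1 and Theorem \ref{thm:Bridgeland}, if $t\in J$ is close enough to $s$, then there is $\tau$ with central charge $Z_s$ and $d(\sigma_t,\tau)<\varepsilon$. Step 2 shows $\tau\in\Stab_M$, so $s\in J$.
\end{proof}

\section{The homotopy type of the nearby locus}
\label{sec:homotopy}

This section proves Theorem B. For a finite non-empty set $I$ of silting objects, write $\Stab_I=\bigcap_{M\in I}\Stab_M$.

\begin{Theorem}
\label{thm:good}
The map $\Im Z$ is a homotopy equivalence $\Stab_I\rightarrow C(I)$. In particular, $\Stab_I$ is contractible if $I$ is a simplex of $\cN(\sT)$, and empty otherwise.
\end{Theorem}

\begin{proof}
Pick $M\in I$ and $\delta\in\Gamma(M)$. By Propositions \ref{pro:overlap} and \ref{pro:intersection}, the map $\mathcal{Z}$ identifies $\Stab_I$ with
\[
  \{\,\rho+i\theta\in\mathcal{Z}(\Stab_M)\mid\theta\in C(I)\,\}.
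\]
This set contains $\delta+iC(I)$ by \eqref{equ:section}. By Proposition \ref{pro:segment}, the straight line homotopy in $\rho$ is a deformation retraction onto $\delta+iC(I)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The sets $\Stab_M$ form an open cover of the metrisable space $\Near(\sD)$. By Theorem \ref{thm:good}, its nerve is $\cN(\sT)$ and its non-empty finite intersections are contractible. The nerve theorem \cite[cor.\ 4G.3]{H} gives the first claim.

Define $p:\Near(\sD)\rightarrow\Costab_{\BR}(\sT)$ by sending $(Z,\cP)\in\Stab_M$ to the class of $(M,\Im Z)$. Proposition \ref{pro:overlap}(2) shows that $p$ is well defined and that $p^{-1}(U_M)=\Stab_M$. It is continuous on each $\Stab_M$. By Theorem \ref{thm:good}, it is a homotopy equivalence over each finite intersection $U_I$. Hence it is a weak homotopy equivalence by \cite[sec.\ 2]{DI}.
\end{proof}

\section{Whole components}
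\label{sec:components}

This section gives conditions under which $\Near(\sD)$ is closed, and proves Theorem C.

A finite dimensional algebra is $g$-tame if the cones of its two-term silting complexes have dense union. By \cite[sec.\ 4]{IJY}, these complexes for $\End(M)$ correspond to the silting objects in $\sE(M)$, and the correspondence preserves classes. So $\End(M)$ is $g$-tame if and only if the cones $\Gamma(N)$, for $N\in\sE(M)$ silting, have dense union in $V$.

\begin{Theorem}
\label{thm:tame}
Let $\cN_0$ be a connected component of $\cN(\sT)$ such that $\End(M)$ is $g$-tame for each vertex $M$ of $\cN_0$.
\begin{enumerate}
\item The union $\Stab_0$ of the sets $\Stab_M$, for $M$ in $\cN_0$, is a connected component of $\Stab(\sD)$. It is homotopy equivalent to $\cN_0$.
\item A finite non-empty set $I$ of vertices of $\cN_0$ is a simplex if and only if there is a silting object $N$ with $\Sigma^{-1}N\geq M\geq N$ for each $M\in I$.
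\end{enumerate}
\end{Theorem}

\begin{proof}
Note that if $M$ is in $\cN_0$ and $N\in\sE(M)$ is silting, then $N$ is in $\cN_0$. Similarly, $\cN_0$ is stable under $\Sigma^{\pm1}$.

(1) By Section \ref{sec:homotopy}, the set $\Stab_0$ is open, connected, and homotopy equivalent to $\cN_0$. We must show that it is closed.

Suppose that $(Z,\cP)\in\Stab_M$ has $\Im Z\in\Gamma(N)$ for a silting object $N\in\sE(M)$. Then $(Z,\cP)\in\Stab_N$ by Lemma \ref{lem:chamber} and Proposition \ref{pro:overlap}(2). Since $\Im Z$ is positive on the simple objects of $\sH_N$, Lemma \ref{lem:slicing} for $N$ gives $\cP(\,]0,1]\,)=\sH_N$. The map $\Im Z$ is open, so $g$-tameness implies that the stability conditions with heart $\sH_N$, for $N$ in $\cN_0$, are dense in $\Stab_0$.

Let $\sigma=(Z,\cP)$ be in the closure of $\Stab_0$. Choose $\tau$ with $d(\sigma,\tau)<\frac14$ and with heart $\sH_N$, where $N$ is in $\cN_0$. Denote its slicing by $\cQ$, and let $\tau'$ be the rotation of $\tau$ with slicing $\cQ'(\varphi)=\cQ(\varphi-\frac12)$. Then
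\[
  \cQ'(\,]-\tfrac12,\tfrac12]\,)=\Sigma^{-1}\sH_N=\sH_{\Sigma^{-1}N},
\]
so $\tau'\in\Stab_0$. By density, there is $\tau''$ with $d(\tau',\tau'')<\frac14$ and with heart $\sH_L$, where $L$ is in $\cN_0$. Hence
\[
  \sH_L\subseteq\cQ'(\,]-\tfrac14,\tfrac54[\,)=\cQ(\,]-\tfrac34,\tfrac34[\,)\subseteq\cP(\,]-1,1[\,),
\]
so $\sigma\in\Stab_L\subseteq\Stab_0$.

(2) The inequalities say that $N\in\sE(I)$. If they hold, then $I$ is a simplex because the summands of $N$ span $V$. Conversely, let $I$ be a simplex and pick $M_0\in I$. The open set $C(I)$ contains a point $\theta\in\Gamma(N)$ for some silting object $N\in\sE(M_0)$. By Lemma \ref{lem:chamber} and Proposition \ref{pro:intersection},
\[
  \theta\in C(I)\cap C(M_0,N)=C(I\cup\{N\})\subseteq C(M,N)
\]
for each $M\in I$. Lemma \ref{lem:chamber} now gives $N\in\sE(I)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem \ref{thm:tame} to each component of $\cN(\sT)$. The set $\Stab_M$ contains a stability condition with heart $\sH_M$, namely $\sigma_\delta$ from Section \ref{sec:deformation}. Conversely, a stability condition with heart $\sH_M$ can be rotated into $\Stab_M$. This identifies the components. The hypothesis is checked for the two classes of algebras in Section \ref{sec:examples}.
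\end{proof}

As an application, connectedness and contractibility can be approached through the order alone.

\begin{Corollary}
In the situation of Theorem \ref{thm:tame}, the following hold.
\begin{enumerate}
\item Let $M$ be in $\cN_0$. A stability condition with heart $\sH_N$ lies in $\Stab_0$ if and only if $M$ and $N$ are joined by a finite sequence of silting objects in which, for each consecutive pair, one is two-term for the other.
\item If any two vertices of $\cN_0$ have a least upper bound among the vertices of $\cN_0$, then $\Stab_0$ is contractible.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The stability condition is in $\Stab_0$ if and only if $N$ is in $\cN_0$. Now use the description of the edges in Theorem \ref{thm:tame}(2).

(2) Let $K$ be a finite subcomplex of $\cN_0$ and fix a vertex $M_0$. Set $f_j(M)=M\vee\Sigma^jM_0$. On the vertices of $K$, the map $f_j$ is the inclusion for $j\gg0$ and constant for $j\ll0$. If $\Sigma^{-1}N\geq M\geq N$, then
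\[
  \Sigma^{-1}f_j(N)=f_{j-1}(\Sigma^{-1}N)\geq f_{j-1}(M)\geq f_j(M)\geq f_j(N).
\]
So $f_{j-1}(I)\cup f_j(I)$ is a simplex for each simplex $I$ of $K$. Hence the $f_j$ are simplicial and consecutive ones are contiguous. It follows that $K\rightarrow\cN_0$ is null homotopic, so $\cN_0$ is contractible.
\end{proof}

In rank two, tameness is not needed.

\begin{Proposition}
If $A$ is a finite dimensional algebra with two simple modules, then $\Near(\sD)$ is a union of components of $\Stab(\sD)$.
\end{Proposition}

\begin{proof}
Let $\sigma=(Z,\cP)$ be in the closure of $\Near(\sD)$. By Remark \ref{rmk:gap}, it is enough to show that its phases are not dense. Suppose that they are. Then $Z$ has real rank two, so the $\widetilde{\operatorname{GL}}{}^+(2,\BR)$-orbit of $\sigma$ is open and contains some $\tau\in\Stab_M$. The phases of $\tau$ are also dense, so after a small rotation we can assume that $\tau$ has a semistable object $E$ of phase $0$. By the proof of Lemma \ref{lem:slicing} we have $E\in\sH_M$.

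Let $\rho+i\theta$ be the central charge of $\tau$ and let $\delta\in\Gamma(M)$. Then $\theta(E)=0$, while $\rho(E)$ and $\delta(E)$ are positive. Since $\theta\neq0$, it follows that $\rho=x\delta+y\theta$ with $x>0$. So $\rho+i\theta$ is obtained from $\delta+i\theta$ by an orientation preserving linear map of $\BC$ which preserves the positive real axis. Such a map acts on $\Stab_M$, so Proposition \ref{pro:overlap}(1) shows that $\tau$ is in the orbit of $\sigma_\theta$. But the phases of $\sigma_\theta$ are not dense, a contradiction.
\end{proof}

\section{Examples: Symmetric and gentle algebras}
\label{sec:examples}

This section compares $\Costab_{\BR}(\sT)$ with the manifold of \cite{JP} and checks the hypothesis of Theorem C.

{\em The dual numbers. }
Let $A=k[X]/(X^2)$. The silting objects are the $\Sigma^jA$. The space $\Costab_{\BR}(\sT)$ consists of a copy of $\BR$ for each $j\in\BZ$, with consecutive copies glued along the open half lines $\Gamma(\Sigma^jA)$. The complex $\cN(\sT)$ is a line. This agrees, up to homotopy, with the answer $\BC$ found in \cite[thm.\ B]{JP}.

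{\em Symmetric algebras. }
Let $A$ be connected and symmetric. Then $\sT(X,Y)$ is dual to $\sT(Y,X)$, so each silting object $M$ is tilting and $\End(M)$ is connected. If $A$ has at least two simple modules, then $M$ has non-isomorphic indecomposable summands $q$ and $q'$ with non-zero morphisms in both directions. In a co-stability condition of \cite{JP} with co-heart $\add M$, they would have the same phase. This violates condition (S) of \cite[def.\ 8.1]{JP}, so the manifold of \cite{JP} is empty. By contrast, $\Costab_{\BR}(\sT)$ has a chamber for each tilting complex.

Now let $A$ be any tame symmetric algebra, for instance a Brauer graph algebra or a tame block of a finite group. Each $\End(M)$ is derived equivalent to $A$, hence symmetric and stably equivalent to $A$; see \cite{R1}, \cite{R2}. It is therefore tame by \cite{Kr} and $g$-tame by \cite{PY}. So Theorem C applies.

{\em Gentle algebras. }
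Let $A$ be gentle. For each silting object $M$, the algebra $\End(M)$ is gentle by \cite{SZ}. It is therefore tame by \cite{WW} and $g$-tame by \cite{PY}. So Theorem C applies here too, whether or not $A$ has finite global dimension.

\begin{thebibliography}{99}

\bibitem{AMY} T.\ Adachi, Y.\ Mizuno, and D.\ Yang, {\it Discreteness of silting objects and t-structures in triangulated categories}, Proc.\ London Math.\ Soc.\ {\bf 118} (2019).

\bibitem{AI} T.\ Aihara and O.\ Iyama, {\it Silting mutation in triangulated categories}, J.\ London Math.\ Soc.\ {\bf 85} (2012).

\bibitem{AsI} S.\ Asai and O.\ Iyama, {\it Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc.\ London Math.\ Soc.\ {\bf 129} (2024).

\bibitem{BKT} P.\ Baumann, J.\ Kamnitzer, and P.\ Tingley, {\it Affine Mirkovi\'c--Vilonen polytopes}, Publ.\ Math.\ IH\'ES {\bf 120} (2014).

\bibitem{BM} A.\ Bayer and E.\ Macr\`i, {\it The space of stability conditions on the local projective plane}, Duke Math.\ J.\ {\bf 160} (2011).

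\bibitem{B1} T.\ Bridgeland, {\it Stability conditions on triangulated categories}, Ann.\ of Math.\ {\bf 166} (2007).

\bibitem{B2} T.\ Bridgeland, {\it Stability conditions on K3 surfaces}, Duke Math.\ J.\ {\bf 141} (2008).

\bibitem{B3} T.\ Bridgeland, {\it Scattering diagrams, Hall algebras and stability conditions}, Algebr.\ Geom.\ {\bf 4} (2017).

\bibitem{BPP} N.\ Broomhead, D.\ Pauksztello, and D.\ Ploog, {\it Discrete derived categories II: the silting pairs CW complex and the stability manifold}, J.\ London Math.\ Soc.\ {\bf 93} (2016).

\bibitem{BPPW} N.\ Broomhead, D.\ Pauksztello, D.\ Ploog, and J.\ Woolf, {\it The heart fan of an abelian category}, arXiv:2310.02844.

\bibitem{DI} D.\ Dugger and D.\ C.\ Isaksen, {\it Topological hypercovers and $\mathbb{A}^1$-realizations}, Math.\ Z.\ {\bf 246} (2004).

\bibitem{F} J.\ Fei, {\it Tropical $F$-polynomials \& general presentations}, J.\ London Math.\ Soc.\ {\bf 107} (2023).

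\bibitem{H} A.\ Hatcher, {\it Algebraic topology}, Cambridge University Press, 2002.

\bibitem{IJY} O.\ Iyama, P.\ J\o rgensen, and D.\ Yang, {\it Intermediate co-t-structures, two-term silting objects, $\tau$-tilting modules, and torsion classes}, Algebra Number Theory {\bf 8} (2014).

\bibitem{JP} P.\ J\o rgensen and D.\ Pauksztello, {\it The co-stability manifold of a triangulated category}, Glasgow Math.\ J.\ {\bf 55} (2013).

\bibitem{Ke} B.\ Keller, {\it Deriving DG categories}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 27} (1994).

\bibitem{KY} S.\ Koenig and D.\ Yang, {\it Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras}, Doc.\ Math.\ {\bf 19} (2014).

\bibitem{Kr} H.\ Krause, {\it Stable equivalence preserves representation type}, Comment.\ Math.\ Helv.\ {\bf 72} (1997).

\bibitem{L} C.\ Li, {\it A real reduction of stability conditions}, arXiv:2506.21995.

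\bibitem{MSSS} O.\ Mendoza, E.\ C.\ S\'aenz, V.\ Santiago, and M.\ J.\ Souto Salorio, {\it Auslander--Buchweitz context and co-t-structures}, Appl.\ Categ.\ Structures {\bf 21} (2013).

\bibitem{PSZ} D.\ Pauksztello, M.\ Saor\'in, and A.\ Zvonareva, {\it Contractibility of the stability manifold for silting-discrete algebras}, Forum Math.\ {\bf 30} (2018).

\bibitem{PZ} D.\ Pauksztello and A.\ Zvonareva, {\it Co-t-structures, cotilting and cotorsion pairs}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 175} (2023).

\bibitem{PY} P.-G.\ Plamondon and T.\ Yurikusa, {\it Tame algebras have dense $g$-vector fans}, Int.\ Math.\ Res.\ Not.\ (2023).

\bibitem{P} A.\ Polishchuk, {\it Constant families of t-structures on derived categories of coherent sheaves}, Mosc.\ Math.\ J.\ {\bf 7} (2007).

\bibitem{QW} Y.\ Qiu and J.\ Woolf, {\it Contractible stability spaces and faithful braid group actions}, Geom.\ Topol.\ {\bf 22} (2018).

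\bibitem{R1} J.\ Rickard, {\it Derived categories and stable equivalence}, J.\ Pure Appl.\ Algebra {\bf 61} (1989).

\bibitem{R2} J.\ Rickard, {\it Derived equivalences as derived functors}, J.\ London Math.\ Soc.\ {\bf 43} (1991).

\bibitem{SZ} J.\ Schr\"oer and A.\ Zimmermann, {\it Stable endomorphism algebras of modules over special biserial algebras}, Math.\ Z.\ {\bf 244} (2003).

\bibitem{WW} B.\ Wald and J.\ Waschb\"usch, {\it Tame biserial algebras}, J.\ Algebra {\bf 95} (1985).

\end{thebibliography}

\end{document}
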